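\documentclass[11pt,reqno]{amsart}
\usepackage[margin=32mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[UKenglish]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tr}{\mathsf{T}}
\newcommand{\DD}{\mathrm{D}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\vin}{v^{\mathrm{in}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\divv}{\operatorname{div}}

\title[Entropy, involutivity and the Cauchy problem]
{Entropy, involutivity and the Cauchy problem for conservation laws with partial viscosity}
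\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study systems of conservation laws whose strictly convex entropy is dissipated by a rank-deficient viscosity. Their general Cauchy theory rests on the condition of Kawashima and Shizuta that the kernel of the viscosity be constant in the entropy variables. We find the optimal substitute for this condition. If the viscosity symbol has constant rank, the Cauchy problem is locally well posed in $H^s(\mathbb{R}^d)$, $s>d/2+1$, for all fluxes compatible with the entropy if and only if the kernels form an involutive distribution on the state space. In that case genuine coupling also yields global small solutions, even when no hyperbolic--parabolic normal form exists. The entropy alone is not enough: we exhibit a genuinely coupled system, arising from a Chapman--Enskog expansion, for which some arbitrarily small smooth data have no local smooth solution.
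\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns the Cauchy problem for systems of conservation laws
\begin{equation}\label{eq:u}
 \partial_tu+\partial_jF_j(u)=\partial_j\big(B_{jk}(u)\partial_ku\big),\qquad t>0,\ x\in\R^d,
\end{equation}
in which the viscosity acts on only part of the unknown. Repeated indices $j,k$ are summed from $1$ to $d$. The unknown takes values in an open convex set $\mathcal U\subset\R^n$ and tends to a fixed state $u_\infty$ at infinity. All coefficients are smooth.

We assume that there is a smooth entropy $\eta$ with $\DD^2\eta>0$, and that the flux is \emph{compatible} with it, meaning that each $\DD^2\eta\,\DD F_j$ is symmetric. We normalise $\eta(u_\infty)=0$ and $\DD\eta(u_\infty)=0$. The entropy variables $v=\DD\eta(u)$ range over a connected open set $\V\ni0$. Put
\[
 f_j(v)=F_j(u(v)),\qquad A_0=\DD u(v),\qquad A_j=\DD f_j(v),\qquad M_{jk}=B_{jk}A_0 .
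\]
Then $A_0$ is symmetric positive definite, and compatibility says that $A_1,\dots,A_d$ are symmetric. The viscosity is assumed to \emph{dissipate} the entropy in the sense that
\begin{equation}\label{eq:diss}
 M_{jk}=L_j^\tr KL_k,\qquad L_j\in C^\infty(\V;\R^{m\times n}),\quad K\in C^\infty(\V;\R^{m\times m}),\quad K+K^\tr>0 .
\end{equation}
This is the usual form of irreversible thermodynamics, with forces $L_j\partial_jv$ and Onsager matrix $K$. It holds, for instance, if the $nd\times nd$ matrix $\mathbb M=(M_{jk})$ has constant rank and satisfies $X\cdot\mathbb MX\ge\omega(v)|\mathbb MX|^2$ with $\omega>0$. Indeed, in this case $\ker\mathbb M=\ker\mathbb M^\tr$, and one can take for $\mathbb L=(L_1,\dots,L_d)$ the orthogonal projector onto the range of $\mathbb M$, and $K=\mathbb M+I-\mathbb L$.

In the entropy variables, the system reads
\begin{equation}\label{eq:v}
 \partial_tu(v)+\partial_jf_j(v)=\partial_j\big(L_j(v)^\tr\sigma\big),\qquad \sigma=\sigma[v]:=K(v)L_k(v)\partial_kv .
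\end{equation}
The directions that escape dissipation at the frequency $\xi\neq0$ form the space
\[
 N(v,\xi):=\ker\big(\xi_j\xi_kM_{jk}(v)\big)=\ker\big(\xi_jL_j(v)\big).
\]

\subsection*{Motivation and main ideas}

Without viscosity, a strictly convex entropy makes \eqref{eq:u} symmetric hyperbolic \cite{FL,God}, and hence locally well posed. If $N=\{0\}$, the system is parabolic. Between these extremes, the general theory assumes that $N$ depends neither on $v$ nor on $\xi$. This is Condition~N of Kawashima and Shizuta \cite{KS}. To our knowledge, it has remained open whether the entropy structure alone suffices, and if not, what the correct hypothesis is. We answer both questions.

The key is to keep $\sigma$ as an unknown. Let $W_j(v,\sigma)$ be the Jacobian of $v\mapsto L_j(v)^\tr\sigma$ at fixed $\sigma$. By the chain rule, \eqref{eq:v} becomes
\begin{equation}\label{eq:first}
\begin{gathered}
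 \partial_tv+P_j(v,\sigma)\partial_jv=Q_j(v)\partial_j\sigma,\qquad\sigma=KL_j\partial_jv,\\
 \text{where}\quad P_j=A_0^{-1}(A_j-W_j),\qquad Q_j=A_0^{-1}L_j^\tr .
\end{gathered}
\end{equation}
Thus the viscosity contributes a first-order term that need not be symmetric. Dissipation compensates for this defect except on $N$. On $N$, the skew part of $\xi_jW_j$ turns out to measure exactly the failure of the Frobenius integrability condition for $v\mapsto N(v,\xi)$.

We obtain the following results.
\begin{itemize}[leftmargin=\parindent]
\item For a viscosity symbol of constant rank, involutivity of $N$ is necessary and sufficient for local well-posedness with every compatible flux.
\item Kawashima's local and global existence theorems hold under a form of involutivity that requires no assumption on the rank.
\item For a given flux, we identify a reduced first-order symbol whose hyperbolicity is necessary, and whose strict hyperbolicity is sufficient, for local well-posedness.
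\item There are entropy-dissipative, genuinely coupled systems that cannot be solved for all small smooth data.
\end{itemize}

\subsection*{Comparison to existing literature on partially viscous systems}

Kawashima \cite{Kaw} proved local existence for symmetric hyperbolic--parabolic systems in block form, as well as global existence for small data under the genuine coupling condition characterised in \cite{SK}. Kawashima and Shizuta \cite{KS} derived the block form from Condition~N. Serre \cite{Se1,Se2} restated their hypothesis as constancy of the range of the viscosity symbol and reached all $s>d/2+1$. Adogbo and Danchin \cite{AD} lowered the regularity further, and Adogbo \cite{Ad} treats global solutions in $L^p$-based spaces. These works all use the block form, in which the reduced symbol is automatically symmetric. They allow positivity of the viscosity at the level of its symbol only, which is weaker than \eqref{eq:diss}. We pursue neither this refinement nor regularity below $s>d/2+1$.

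The closest result with a state-dependent kernel is that of Druet, Hopf and J\"ungel \cite{DHJ} for the cross-diffusion systems $\partial_tu_i=\divv(u_i\nabla(Bu)_i)$ with a constant positive semidefinite matrix $B$. They construct a normal form whose hyperbolic coefficients contain gradients of the parabolic variables, and they control these coefficients by the parabolic $L^2_tH^s_x$ estimate. We control $\sigma$ in the same way, but we make no change of variables. Section~\ref{sec:examples} shows that a suitable one need not exist.

Adjoining the dissipative fluxes to the unknowns goes back to Ruggeri \cite{Rug}; see also \cite{BR}. That a viscous stress can destabilise undamped short waves is known in plasma physics as the firehose instability \cite{Sch}. For first-order systems, the necessity of hyperbolicity is the Lax--Mizohata theorem \cite{Lax,Miz}, and non-existence for nonlinear systems with a loss of derivatives is due to M\'etivier \cite{Met1}. Our non-existence theorem is a counterpart for \eqref{eq:v}. Its proof combines oscillatory asymptotic solutions as in \cite{Lax} with the relative entropy of Dafermos and DiPerna \cite{Daf,DiP}.

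\subsection*{Outline}

Section~\ref{sec:main} contains the statements. In Section~\ref{sec:algebra}, we relate involutivity to symmetrisation. Existence is proved in Section~\ref{sec:existence} and non-existence in Section~\ref{sec:nonexistence}. Section~\ref{sec:examples} gives examples of both kinds.

\subsection*{Notation}

We write $\Lambda=(1-\Delta)^{1/2}$, $\|h\|_r=\|\Lambda^rh\|_{L^2}$ and $H^\infty=\bigcap_rH^r$. The Hermitian product of $L^2$ is $(\cdot,\cdot)$, whereas $a\cdot b$ is always bilinear. For $r>d/2$, the open set of $\V$-valued functions in $H^r(\R^d;\R^n)$ is denoted by $H^r_\V$. For matrices $X_1,\dots,X_d$, the letter $X$ denotes the symbol $\xi_jX_j$. This applies to $A,L,W,P$ and $Q$. Homogeneity in $\xi$ means positive homogeneity.

\section{Main results}\label{sec:main}

\subsection{The involutive case}

\begin{definition}[Solutions]
Let $s>d/2+1$. An \emph{$H^s$-solution} on $[0,T]$ is a distributional solution $v\in L^\infty(0,T;H^s)\cap C([0,T];L^2)$ of \eqref{eq:v} with values in a compact subset of $\V$. It is \emph{regular} if $v\in C([0,T];H^s)$ and $\sigma[v]\in L^2(0,T;H^s)$.

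The Cauchy problem is \emph{well posed} on an open subset of $H^s_\V$ if each point of this set has a neighbourhood on which, for some $T>0$, every datum $\vin$ has a unique regular $H^s$-solution on $[0,T]$ and $\vin\mapsto v$ is continuous into $C([0,T];H^s)$.
\end{definition}

We say that the viscosity has \emph{constant rank} if $\dim N(v,\xi)$ is the same for all $v\in\V$ and $\xi\ne0$. In this case, $N$ is called \emph{involutive} if, for each $\xi\neq0$, the local smooth vector fields with values in $N(\cdot,\xi)$ are closed under the Lie bracket. This notion is independent of coordinates. In the variables $u$, it refers to the kernels of $\xi_j\xi_kB_{jk}(u)$.

\begin{theorem}[Characterisation of well-posedness]\label{thm:char}
Fix an entropy and a viscosity of constant rank satisfying \eqref{eq:diss}, and let $s>d/2+1$. The following are equivalent.
\begin{enumerate}[label={\rm(\roman*)}]
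\item $N$ is involutive.
\item For every compatible flux, the Cauchy problem is well posed on $H^s_\V$.
\item For every compatible flux, every datum in $H^s_\V$ has an $H^s$-solution on some time interval.
\end{enumerate}
\end{theorem}

The theorem is deduced from the results below in Section~\ref{ssec:char}. Property (i) holds under Condition~N, and also whenever $\dim N=1$.

For existence, the rank assumption can be dropped. Let $G(v,\sigma,\xi)$ be a smooth real $n\times n$ symbol, homogeneous of degree one in $\xi\neq0$. We call $G$ \emph{symmetric modulo $L$} if
\begin{equation}\label{eq:modL}
 G-G^\tr=\Gamma L-(\Gamma L)^\tr
\end{equation}
for a smooth real symbol $\Gamma(v,\sigma,\xi)$, homogeneous of degree zero. Consider the condition
\begin{equation}\label{eq:I}\tag{\textsf{I}}
 W\text{ is symmetric modulo }L\text{ for }(v,\sigma)\in\V\times\R^m .
\end{equation}
For constant rank, it is equivalent to involutivity (Lemma~\ref{l:frob}).

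\begin{theorem}[Local and global solutions]\label{thm:inv}
Assume \eqref{eq:I} and let $s>d/2+1$.
\begin{enumerate}[label={\rm(\roman*)}]
\item The Cauchy problem is well posed on $H^s_\V$.
\item Suppose that the system is \emph{genuinely coupled}, that is, for no $\xi\ne0$ does $N(0,\xi)$ contain an eigenvector of $A_0(0)^{-1}A(0,\xi)$. If $\|\vin\|_s$ is small enough, then the solution is global and
\[
 \sup_{t\ge0}\|v(t)\|_s^2+\int_0^\infty\big(\|\nabla v\|_{s-1}^2+\|\sigma\|_s^2\big)\dd t\le C\|\vin\|_s^2 .
\]
\end{enumerate}
\end{theorem}

\subsection{The general case}

If $N$ is not involutive, the outcome depends on the flux and on the datum. Let $E$ be a matrix whose columns form a basis of $N(v,\xi)$ with $E^\tr A_0E=I$. The \emph{reduced symbol} is
\[
 \cA(v,\sigma,\xi):=E^\tr(A-W)E .
\]
Its eigenvalues do not depend on the choice of $E$.

\begin{definition}[Symmetriser]
Let $\mathcal D\subset\V\times\R^m$ be open with $(0,0)\in\mathcal D$. A \emph{symmetriser} on $\mathcal D$ is a smooth real symmetric positive definite symbol $S(v,\sigma,\xi)$, homogeneous of degree zero, such that $SQ=L^\tr$ and $SP$ is symmetric modulo $L$. We set $\iota=0$ if $S$ is independent of $\sigma$, and $\iota=1$ otherwise.
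\end{definition}

\begin{theorem}[Symmetrisable systems]\label{thm:sym}\leavevmode
\begin{enumerate}[label={\rm(\roman*)}]
\item If there is a symmetriser on $\mathcal D$ and $s>d/2+1+\iota$, then the Cauchy problem is well posed on the set of $\vin\in H^s_\V$ for which $(\vin,\sigma[\vin])$ takes values in $\mathcal D$.
\item A symmetriser exists if the viscosity has constant rank and $\cA$ is diagonalisable with real eigenvalues of constant multiplicities on $\mathcal D\times(\R^d\setminus\{0\})$.
\end{enumerate}
\end{theorem}

Under \eqref{eq:I}, the matrix $S=A_0$ is a symmetriser on $\V\times\R^m$ with $\iota=0$. Hence Theorem~\ref{thm:inv}~(i) is a special case of Theorem~\ref{thm:sym}~(i).

For the converse, let $\cO$ be the set of data $\vin$ for which there are $x_0$ and $\xi\ne0$ such that $\dim N(\cdot,\xi)$ is constant near $\vin(x_0)$ and $\cA(\vin(x_0),\sigma[\vin](x_0),\xi)$ has a non-real eigenvalue. Let $\cO_{\rm ell}\subset\cO$ be defined by requiring in addition that this matrix have no real eigenvalue. Both conditions are open in $C^1$.

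\begin{theorem}[Non-existence]\label{thm:non}\leavevmode
\begin{enumerate}[label={\rm(\roman*)}]
\item Let $s>d/2+1$ and $s\le q<2s-1$. The data in $\cO\cap H^q_\V$ that have an $H^s$-solution on some time interval form a meagre subset of $H^q$.
\item Let $d=1$ and let $L_1(v)$ have rank $m$ for all $v$. The data in $\cO_{\rm ell}\cap H^\infty_\V$ that have an $H^4$-solution on some time interval form a meagre subset of $H^\infty$.
\end{enumerate}
\end{theorem}

For a fixed flux, these theorems leave undecided the case where $\cA$ has real spectrum but there is no symmetriser.

\begin{corollary}[An entropy is not sufficient]\label{cor:counter}
There is a genuinely coupled system \eqref{eq:v} with $d=1$, $n=4$, $\eta=|u|^2/2$, a linear flux and a symmetric polynomial viscosity of constant rank, such that every neighbourhood of $0$ in $H^\infty$ contains data having no $H^4$-solution on any time interval. It is the first-order Chapman--Enskog approximation of a symmetric hyperbolic relaxation system with a convex dissipated entropy.
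\end{corollary}

The system is given in Section~\ref{ssec:CE}.

\section{Involutivity and symmetrisers}\label{sec:algebra}

In this section, the viscosity has constant rank.

\subsection{The skew part of the reduced symbol}

\begin{lemma}\label{l:frob}
A symbol $G$ is symmetric modulo $L$ if and only if $a\cdot Gb=b\cdot Ga$ for all $a,b\in N$. For vector fields $a,b$ with values in $N(\cdot,\xi)$, we have
\begin{equation}\label{eq:curv}
 a\cdot(W-W^\tr)b=\sigma\cdot L[a,b],\qquad [a,b]=(\DD b)a-(\DD a)b .
\end{equation}
In particular, \eqref{eq:I} holds if and only if $N$ is involutive.
\end{lemma}

\begin{proof}
Clearly \eqref{eq:modL} implies symmetry on $N$. Conversely, let $\Pi$ be the orthogonal projector onto $N$ and $L^+$ the Moore--Penrose inverse of $L$. Both are smooth because the rank is constant, and $L^+L=I-\Pi$. If $Z=G-G^\tr$ satisfies $\Pi Z\Pi=0$, then $\Gamma=\frac12(I+\Pi)ZL^+$ gives
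\[
 \Gamma L-(\Gamma L)^\tr=\tfrac12(I+\Pi)Z(I-\Pi)+\tfrac12(I-\Pi)Z(I+\Pi)=Z-\Pi Z\Pi=Z .
\]
Next, $a\cdot Wb=\sigma\cdot(\partial_bL)a$, where $\partial_b$ is the derivative with respect to $v$ in the direction $b$. Differentiating $La=0$ gives $(\partial_bL)a=-L(\DD a)b$. Exchanging $a$ and $b$ and subtracting, we obtain \eqref{eq:curv}. The last assertion follows since $\sigma$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym}~{\rm(ii)}]
The $A_0$-orthogonal projector onto $N$ is $\Pi_0=EE^\tr A_0$, and $\cA$ is the matrix of $\Pi_0P|_N$ in the basis $E$. Let $\omega_i$ and $\pi_i$ be the eigenvalues and eigenprojectors of this map. They are smooth since the multiplicities are constant. The symbol
\[
 S=\sum_i(\pi_i\Pi_0)^\tr(\pi_i\Pi_0)+(I-\Pi_0)^\tr A_0(I-\Pi_0)
\]
is positive definite. From $\Pi_0Q=0$ and $L\Pi_0=0$, we get $SQ=(I-\Pi_0)^\tr L^\tr=L^\tr$. For $a,b\in N$, the expression $a\cdot SPb=\sum_i\omega_i\,\pi_ia\cdot\pi_ib$ is symmetric, so Lemma~\ref{l:frob} applies.
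\end{proof}

\subsection{Proof of the characterisation}\label{ssec:char}

We prove Theorem~\ref{thm:char}, using Theorems~\ref{thm:inv}~(i) and~\ref{thm:non}~(i). The implication (i)$\Rightarrow$(ii) follows from Lemma~\ref{l:frob} and Theorem~\ref{thm:inv}~(i), and (ii)$\Rightarrow$(iii) is trivial.

Suppose that (i) fails. Then there are $\xi$, $v_*$ and fields $a,b$ in $N(\cdot,\xi)$ such that $c=[a,b](v_*)$ satisfies $Lc\neq0$. Set $\sigma_*=KLc$. By \eqref{eq:curv},
\[
 a\cdot(W-W^\tr)b=KLc\cdot Lc>0\qquad\text{at }(v_*,\sigma_*,\xi).
\]
The flux $f_j(v)=\frac12(W_j+W_j^\tr)(v_*,\sigma_*)\,v$ is compatible. For this flux, the matrix $\cA(v_*,\sigma_*,\xi)=-\frac12E^\tr(W-W^\tr)E$ is skew-symmetric and non-zero, so it has a non-real eigenvalue.

Since $\V$ is open and connected, there is $\vin\in C_c^\infty(\R^d;\V)$ with $\vin(0)=v_*$ and $\partial_j\vin(0)=\xi_jc$. Then $\sigma[\vin](0)=\sigma_*$, so the open set $\cO\cap H^s_\V$ is non-empty. By Theorem~\ref{thm:non}~(i) with $q=s$ and Baire's theorem, (iii) fails.\qed

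\section{Local and global solutions}\label{sec:existence}

We prove Theorem~\ref{thm:sym}~(i) and then Theorem~\ref{thm:inv}~(ii). Fix $\mu\in(1,2)$ with $s-\mu>d/2+\iota$.

\subsection{Preliminaries}

Let $a(x,\xi)$ be a matrix symbol, smooth and homogeneous of degree $m_a$ in $\xi\ne0$. For $\rho\in\{0,1\}$, let $|a|_\rho$ be the supremum over $|\xi|=1$ of the $W^{\rho,\infty}_x$-norms of sufficiently many $\xi$-derivatives of $a$. We denote by $T_a$ the paradifferential operator with symbol $a$, cut off near $\xi=0$. An operator has order $\ell$ if it maps $H^r$ to $H^{r-\ell}$ for all $r$. We use the following facts from \cite[Chapters~5 and~6]{Met2}.
\begin{enumerate}[label={\rm(P\arabic*)}]
\item $T_a$ has order $m_a$, with norm $\lesssim|a|_0$.
\item The operators $T_aT_b-T_{ab}$, $T_a^*-T_{a^*}$ and $[\Lambda^\mu,T_a]$ have orders $m_a+m_b-1$, $m_a-1$ and $m_a+\mu-1$, with norms $\lesssim|a|_1|b|_1$, $|a|_1$ and $|a|_1$, respectively.
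\item If $a=\xi_ja_j(x)$, then $\|a_j\partial_jh-iT_ah\|_0\lesssim|a|_1\|h\|_0$.
\item If $m_a=0$ and $a=a^*\ge c>0$, then $\re(T_ah,h)\ge\frac c2\|h\|_0^2-C(c,|a|_1)\|h\|_{-1}^2$.
\end{enumerate}
We also use the Kato--Ponce inequality \cite{KP} and the Moser estimate: for $r>0$,
\begin{equation}\label{eq:KP}
 \|[\Lambda^r,a]g\|_0\lesssim\|\nabla a\|_{L^\infty}\|g\|_{r-1}+\|a\|_r\|g\|_{L^\infty},\qquad \|\Phi(g)-\Phi(0)\|_r\lesssim\|g\|_r .
\end{equation}
Here $\Phi$ is smooth, and the second constant depends on a compact set containing the range of $g$.

\subsection{The linear estimate}

\begin{lemma}[Cancellation]\label{l:cancel}
Let $G$, $\Gamma$ and $L=\xi_jL_j$ be real symbols that are Lipschitz in $x$ and satisfy \eqref{eq:modL}. Then, for $h\in H^1$,
\[
 |\re(iT_Gh,h)|\lesssim|\Gamma|_0\|L_j\partial_jh\|_0\|h\|_0+\big(|G|_1+|\Gamma|_1|L|_1\big)\|h\|_0^2 .
\]
\end{lemma}

\begin{proof}
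We have $2\re(iT_Gh,h)=(i(T_G-T_G^*)h,h)$. By (P2), the operator $T_G-T_G^*$ differs from $T_\Gamma T_L-(T_\Gamma T_L)^*$ by an operator on $L^2$ of norm $\lesssim|G|_1+|\Gamma|_1|L|_1$. It remains to estimate $\|T_\Gamma T_Lh\|_0$ by (P1) and (P3).
\end{proof}

For given $(v,\sigma)$ and $\varepsilon\in[0,1]$, consider the linear system
\begin{equation}\label{eq:lin}
 \partial_th+P_j\partial_jh-Q_j\partial_j\tau+\varepsilon\Lambda^{2\mu}h=g_1,\qquad\tau=KL_j\partial_jh+g_2 .
\end{equation}

\begin{lemma}[Energy estimate]\label{l:energy}
Let $(v,\sigma)$ take values in $\mathcal K\Subset\mathcal D$, and let $R\ge1$ and $b\in L^1(0,T)$ satisfy
\[
 \|\nabla v\|_{L^\infty}+\iota\|\nabla\sigma\|_{L^\infty}\le R,\qquad 1+\|\nabla\sigma\|_{L^\infty}+\|\partial_tv\|_{L^\infty}+\iota\|\partial_t\sigma\|_{L^\infty}\le b .
\]
Let $h,\tau\in L^2(0,T;H^1)$, with $\partial_th,\varepsilon\Lambda^{2\mu}h\in L^2(0,T;L^2)$, solve \eqref{eq:lin} with
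\begin{equation}\label{eq:rem}
 \|g_1\|_0\le R\big(b\|h\|_0+\|\tau\|_0\big),\qquad\|g_2\|_0\le R\|h\|_0 .
\end{equation}
Then there is an absolutely continuous function $\mathsf e(t)\sim\|h(t)\|_0^2$ such that
\[
 \mathsf e'+c\big(\|\tau\|_0^2+\varepsilon\|h\|_\mu^2\big)\le Cb\,\mathsf e .
\]
For a given system and symmetriser, the constants depend only on $\mathcal K$ and $R$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be associated with $G=SP$ by \eqref{eq:modL}. The symbols $S,Q,L$ are bounded in $|\cdot|_1$. The symbols $P,G,\Gamma$ are bounded in $|\cdot|_0$, and are $O(b)$ in $|\cdot|_1$. Set
\[
 \Sigma=\tfrac12(T_S+T_S^*)+C_0\Lambda^{-2},\qquad\mathsf e=(\Sigma h,h).
\]
By (P4), we have $\Sigma\ge c>0$ if $C_0$ is large. By (P1) and (P2), $\Sigma-T_S$ has order $-1$ with bounded norm, and $\|\partial_t\Sigma\|_{L^2\to L^2}\lesssim b$. Hence $\mathsf e'=2\re(\Sigma\partial_th,h)+O(b\|h\|_0^2)$. We now insert \eqref{eq:lin} term by term, using $L_j\partial_jh=K^{-1}(\tau-g_2)$.

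By (P2), (P3) and Lemma~\ref{l:cancel},
\[
 |\re(\Sigma P_j\partial_jh,h)|\le|\re(iT_Gh,h)|+Cb\|h\|_0^2\lesssim\|\tau\|_0\|h\|_0+b\|h\|_0^2 .
\]
The term $(\Sigma g_1,h)$ obeys the same bound.

Since $SQ=L^\tr$, properties (P2) and (P3) give $\|\Sigma Q_j\partial_j\tau-L_j^\tr\partial_j\tau\|_0\lesssim\|\tau\|_0$. An integration by parts yields
\[
 \re(\Sigma Q_j\partial_j\tau,h)\le-\re(\tau,K^{-1}\tau)+C\|\tau\|_0\|h\|_0\le-c\|\tau\|_0^2+C\|\tau\|_0\|h\|_0 .
\]
Finally, by (P2) and interpolation,
\[
 \re(\Sigma\Lambda^{2\mu}h,h)\ge(\Sigma\Lambda^\mu h,\Lambda^\mu h)-C\|h\|_\mu\|h\|_{\mu-1}\ge c\|h\|_\mu^2-C\|h\|_0^2 .
\]
Young's inequality concludes the proof.
\end{proof}

\subsection{Approximation and uniform bounds}

\begin{lemma}[Smooth data]\label{l:smooth}
Let $\mathcal K_0\Subset\mathcal D$ and $R_0>0$. There are $T>0$, $\mathcal K\Subset\mathcal D$ and constants $C_r$ with the following property. If $\vin\in H^\infty$, $\|\vin\|_s\le R_0$ and $(\vin,\sigma[\vin])$ takes values in $\mathcal K_0$, then there is a solution $v\in C^1([0,T];H^\infty)$ such that $(v,\sigma)$ takes values in $\mathcal K$ and
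\begin{equation}\label{eq:tame}
 \|v\|_{L^\infty(0,T;H^r)}+\|\sigma\|_{L^2(0,T;H^r)}\le C_r\|\vin\|_r\qquad\text{for all }r\ge s .
\end{equation}
\end{lemma}

\begin{proof}
For $0<\varepsilon\le1$, consider
\[
 \partial_tv+\varepsilon\Lambda^{2\mu}v=Q_j\partial_j\sigma-P_j\partial_jv,\qquad\sigma=\sigma[v],\qquad v(0)=\vin .
\]
For $r\ge s$, the right-hand side is Lipschitz from $H^r$ to $H^{r-2}$ on bounded sets of functions with values in a fixed compact subset of $\V$. As $2\mu>2$, this is a semilinear parabolic problem. Duhamel's formula and the contraction principle give an $H^\infty$ solution, which continues as long as it stays bounded in $H^s$ with values in a compact subset of $\V$.

Choose $\rho\in(0,1]$ so small that
\begin{equation}\label{eq:boot}
 \|v(t)-\vin\|_{W^{1+\iota,\infty}}\le\rho
\end{equation}
forces $(v,\sigma)$ to lie in a fixed set $\mathcal K\Subset\mathcal D$. We work on the maximal interval on which the solution exists and \eqref{eq:boot} holds. The pair $(h,\tau)=\Lambda^r(v,\sigma)$ solves \eqref{eq:lin} with
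\[
 g_1=[\Lambda^r,Q_j]\partial_j\sigma-[\Lambda^r,P_j]\partial_jv,\qquad g_2=[\Lambda^r,KL_j]\partial_jv .
\]
After subtracting from the coefficients their values at the origin, \eqref{eq:KP} gives
\[
 \|g_1\|_0\lesssim(1+\|\nabla\sigma\|_{L^\infty})\|v\|_r+\|\sigma\|_r,\qquad\|g_2\|_0\lesssim\|v\|_r .
\]
Put $\mathsf d_r=\|\sigma\|_r^2+\varepsilon\|v\|_{r+\mu}^2$. Since $H^s\subset W^{1+\iota,\infty}$ and $H^{s-\mu}\subset W^{\iota,\infty}$, the equation shows that $\|\partial_tv\|_{W^{\iota,\infty}}\lesssim1+\mathsf d_s^{1/2}$. We may therefore apply Lemma~\ref{l:energy} with $b=C(1+\mathsf d_s^{1/2})$, and obtain
\begin{equation}\label{eq:er}
 \mathsf e_r'+c\,\mathsf d_r\le C_r\big(1+\mathsf d_s^{1/2}\big)\mathsf e_r,\qquad\mathsf e_r\sim\|v\|_r^2 .
\end{equation}

For $r=s$, this implies $\mathsf e_s'+\frac c2\mathsf d_s\le C(\mathsf e_s+\mathsf e_s^2)$. Thus $\mathsf e_s$ and $\int\mathsf d_s\,\dd t$ are bounded up to a time depending only on $\mathcal K_0$ and $R_0$. The equation then yields $\|v(t)-\vin\|_0\lesssim t^{1/2}$. By interpolation with the $H^s$ bound, \eqref{eq:boot} holds with $\rho/2$ for $t\le T$, where $T=T(\mathcal K_0,R_0)$ is small. Hence the maximal interval contains $[0,T]$.

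Gronwall's lemma applied to \eqref{eq:er} gives \eqref{eq:tame}, uniformly in $\varepsilon$. The time derivatives are then bounded in every $H^r$ as well. By the Arzel\`a--Ascoli theorem, a subsequence converges locally as $\varepsilon\to0$ to a solution with the stated properties.
\end{proof}

\subsection{Uniqueness and convergence}

Let $v,\tilde v$ be regular $H^s$-solutions, with $(v,\sigma)$ taking values in a compact subset of $\mathcal D$. Their time derivatives belong to $L^2(0,T;H^{s-1})$. The pair $(h,\tau)=(v-\tilde v,\sigma-\tilde\sigma)$ solves \eqref{eq:lin} with $\varepsilon=0$ and
\[
 g_1=(Q_j-\tilde Q_j)\partial_j\tilde\sigma-(P_j-\tilde P_j)\partial_j\tilde v,\qquad g_2=(KL_j-\tilde K\tilde L_j)\partial_j\tilde v ,
\]
where a tilde means evaluation at $(\tilde v,\tilde\sigma)$. Then \eqref{eq:rem} holds once $\|\nabla\tilde\sigma\|_{L^\infty}$ is added to $b$. Lemma~\ref{l:energy} gives
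\begin{equation}\label{eq:lip}
 \sup_{[0,T]}\|v-\tilde v\|_0\le C\|v(0)-\tilde v(0)\|_0 .
\end{equation}
This proves uniqueness. The constant is uniform over the solutions of Lemma~\ref{l:smooth}.

We pass to general data by the frequency envelope form of the Bona--Smith argument; see \cite{IT}. Let $\vin_\ell$ be the Fourier truncation of $\vin$ to $|\xi|\le2^\ell$, with $\vin_{-1}=0$. The sequence
\[
 c_\ell=\sum_{i\ge0}2^{-|i-\ell|}\|\vin_i-\vin_{i-1}\|_s
\]
is square summable and depends continuously on $\vin\in H^s$ in the $\ell^2$-norm. For $\ell\ge\ell_0$, Lemma~\ref{l:smooth} provides solutions $v_\ell$ with data $\vin_\ell$ on a common interval $[0,T]$. Here $\ell_0$, $T$ and all constants are uniform in a neighbourhood of $\vin$.

By \eqref{eq:lip} and \eqref{eq:tame}, the differences $w_\ell=v_{\ell+1}-v_\ell$ satisfy $\|w_\ell\|_0\lesssim2^{-\ell s}c_\ell$ and $\|w_\ell\|_{s+1}\lesssim2^\ell c_\ell$, uniformly in time. Hence $\|w_\ell\|_{s\pm1}\lesssim2^{\pm\ell}c_\ell$ and $|(\Lambda^sw_i,\Lambda^sw_\ell)|\lesssim2^{-|i-\ell|}c_ic_\ell$. It follows that
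\[
 \sup_{[0,T]}\|v_{\ell'}-v_\ell\|_s^2\lesssim\sum_{i\ge\ell}c_i^2\qquad\text{for }\ell'>\ell\ge\ell_0 .
\]
Thus $v_\ell$ converges in $C([0,T];H^s)$ to a solution, which is regular by \eqref{eq:tame}. The convergence is uniform along any convergent sequence of data. For fixed $\ell$, the map $\vin\mapsto v_\ell$ is continuous into $C([0,T];H^s)$, by interpolation between \eqref{eq:lip} and \eqref{eq:tame}. Continuous dependence follows, and Theorem~\ref{thm:sym}~(i) is proved.\qed

\subsection{Global solutions}

We prove Theorem~\ref{thm:inv}~(ii). Since $W$ is linear in $\sigma$, the symbol $\Gamma$ in \eqref{eq:I} may be taken linear in $\sigma$. Let $v$ be an $H^\infty$ solution with $\|v\|_s\le\delta\ll1$, and put $\mathsf d=\|\nabla v\|_{s-1}^2+\|\sigma\|_s^2$.

\emph{Step 1: Energy.} Multiplying \eqref{eq:v} by $v$ gives
\[
 \ddt\int\eta(u)\,\dd x=-(\sigma,K^{-1}\sigma)\le-c\|\sigma\|_0^2 .
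\]
Let $J=\Lambda^{s-1}\partial_l$. Its symbol satisfies $|J(\xi)-J(\zeta)|\lesssim|\xi-\zeta|(\langle\xi-\zeta\rangle^{s-1}+\langle\zeta\rangle^{s-1})$. As $s-1>d/2$, Young's convolution inequality yields $\|[J,a]g\|_0\lesssim\|\nabla a\|_{s-1}\|g\|_{s-1}$. Therefore $(h,\tau)=J(v,\sigma)$ solves \eqref{eq:lin} with $\varepsilon=0$ and $\|g_1\|_0+\|g_2\|_0\lesssim\delta\,\mathsf d^{1/2}$. Moreover,
\begin{gather*}
 \|h\|_0+\|\nabla v\|_{L^\infty}+\|\sigma\|_{L^\infty}\lesssim\min\{\delta,\mathsf d^{1/2}\},\\
 \|L_j\partial_jh\|_0+\|\partial_tv\|_{L^\infty}+\|\nabla\sigma\|_{L^\infty}\lesssim\mathsf d^{1/2}.
\end{gather*}
By linearity in $\sigma$, we have $|\Gamma|_0\lesssim\delta$ and $|W|_1+|\Gamma|_1\lesssim\mathsf d^{1/2}$. Lemma~\ref{l:cancel} and (P3) thus give $|(W_j\partial_jh,h)|\lesssim\delta\,\mathsf d$. Testing \eqref{eq:lin} with $A_0h$ and integrating by parts in the terms with $A_j$ and $L_j$, we find
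\[
 \ddt(A_0h,h)+c\|\tau\|_0^2\le C\delta\,\mathsf d .
\]
Summing over $l$ and adding the entropy, we obtain $\mathsf e\sim\|v\|_s^2$ with $\mathsf e'+c\|\sigma\|_s^2\le C\delta\,\mathsf d$.

\emph{Step 2: Compensation.} By \cite[Theorem~1.1]{SK}, genuine coupling provides a smooth real matrix function $\Theta$ on the unit sphere such that $\Theta(\omega)A_0(0)$ is skew-symmetric and $\Theta(\omega)A(0,\omega)+L(0,\omega)^\tr L(0,\omega)$ has a positive definite symmetric part. From \eqref{eq:first},
\[
 \|A_0(0)\partial_tv+A_j(0)\partial_jv\|_{s-1}+\|L_j(0)\partial_jv\|_{s-1}\lesssim\|\sigma\|_s+\delta\,\mathsf d^{1/2}.
\]
Hence the real quantity
\[
 \mathsf i=-i\int\langle\xi\rangle^{2s-2}|\xi|\ \overline{\hat v}\cdot\Theta(\xi/|\xi|)A_0(0)\hat v\,\dd\xi
\]
satisfies $|\mathsf i|\lesssim\|v\|_s^2$ and $\mathsf i'+c\|\nabla v\|_{s-1}^2\le C\|\sigma\|_s^2+C\delta\,\mathsf d$.

\emph{Step 3: Conclusion.} Choose first $\beta>0$ and then $\delta$ small. We get $\mathsf e+\beta\mathsf i\sim\|v\|_s^2$ and $(\mathsf e+\beta\mathsf i)'+c\,\mathsf d\le0$. If $\|\vin\|_s$ is small enough, the bound $\|v\|_s\le\delta$ is therefore never violated, and Lemma~\ref{l:smooth} can be iterated with a fixed time step. This proves the assertion for data in $H^\infty$. The general case follows from continuous dependence on each of the successive intervals.\qed

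\section{Non-existence}\label{sec:nonexistence}

\subsection{Setting}

We prove both parts of Theorem~\ref{thm:non} by contradiction, with $s=4$ in part (ii). Let $(\V_R)_{R\in\mathbb N}$ be a compact exhaustion of $\V$. Let $\mathcal F_R$ be the set of data having an $H^s$-solution on $[0,1/R]$ with values in $\V_R$ and $\|v\|_{L^\infty_tH^s}\le R$. If the theorem fails, then some $\mathcal F_R$ is dense in a non-empty open subset $\mathcal G$ of $\cO\cap H^q_\V$, respectively of $\cO_{\rm ell}\cap H^\infty_\V$.

Pick $v_0\in\mathcal G\cap C_c^\infty$, together with $x_0$ and $\xi$ as in the definition of $\cO$ or $\cO_{\rm ell}$. The set $\mathcal G$ contains all functions in $H^\infty$ that are sufficiently close to $v_0$ in $H^q$. In part (ii), this property defines $q$, which we take to be an integer with $q\ge4$.

Fix an integer $\kappa>2q$. Let $\bar v$ be the Taylor polynomial in $t$, of degree $\kappa$, of the formal solution with datum $v_0$. It is smooth and compactly supported in $x$. For small $t$, it takes values in a compact subset of $\V$ and solves \eqref{eq:v} up to a compactly supported residual $O(t^\kappa)$.

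Let $\phi_*\in C_c^\infty(\R^d;\mathbb C^n)$ be small in $H^q$. Then $v_0+\lambda^{-q}\re(e^{i\lambda x\cdot\xi}\phi_*)\in\mathcal G$ for all $\lambda\ge1$. By density, there are solutions $v=v^\lambda$, obeying the bounds that define $\mathcal F_R$, such that $w=v-\bar v$ satisfies
\begin{equation}\label{eq:data}
 \big\|w(0)-\lambda^{-q}\re(e^{i\lambda x\cdot\xi}\phi_*)\big\|_q\le\lambda^{-q-1}.
\end{equation}

\begin{proposition}\label{p:key}
Let $1<p\le q$, let $T>0$ be small and let $\Omega$ be a ball centred at $x_0$. Suppose that, for every such $\phi_*$, the solutions $v^\lambda$ remain bounded in $L^\infty(0,T;H^p(\Omega))$ as $\lambda\to\infty$. Then $q\ge2p-1$.
\end{proposition}

With $p=s$, this proves Theorem~\ref{thm:non}~(i). The proposition rests on two lemmas. In what follows, constants are independent of $\lambda$.

\subsection{Relative entropy}

\begin{lemma}\label{l:flat}
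Under the hypothesis of Proposition~\ref{p:key}, for every ball $B\Subset\Omega$ centred at $x_0$ and every $\beta<2p-1$,
\[
 \|w(t)\|_{L^2(B)}\|w(t)\|_{H^1(B)}\lesssim(t+\lambda^{-1})^\beta,\qquad0\le t\le T .
\]
\end{lemma}

\begin{proof}
Put $\bar u=u(\bar v)$ and $\eta_{\rm rel}=\eta(u)-\eta(\bar u)-\bar v\cdot(u-\bar u)$. Since $\mathcal U$ is convex, $\eta_{\rm rel}\sim|w|^2$. We have $u-u_\infty\in L^\infty_tH^1$ and $\partial_tu\in L^\infty_tH^{-1}$, so the chain rule applies and gives
\[
 \partial_t\eta_{\rm rel}=w\cdot\partial_t(u-\bar u)-\partial_t\bar v\cdot\big(u-\bar u-A_0(\bar v)w\big).
\]
The last term is $O(|w|^2)$. Integrate against a cut-off $\chi\ge0$ supported in a ball $\Omega'\subset\Omega$, and use the equations. The difference of the viscous fluxes is $M_{jk}(v)\partial_kw+O(|w|)$, and $\partial_jw\cdot M_{jk}(v)\partial_kw\ge0$. Therefore
\begin{equation}\label{eq:rel}
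 \ddt\int\chi\,\eta_{\rm rel}\,\dd x\le C\|w\|_{L^2(\Omega')}\big(\|w\|_{H^1(\Omega')}+t^\kappa\big).
\end{equation}

Write $\varsigma=t+\lambda^{-1}$, and suppose that $\|w\|_{L^2(\Omega')}\lesssim\varsigma^a$ for some $a\in[0,p)$. By interpolation, $\|w\|_{H^1(\Omega')}\lesssim\varsigma^{a(1-1/p)}$. Since $\|w(0)\|_0\lesssim\lambda^{-p}$, integration of \eqref{eq:rel} gives the same $L^2$ bound on any smaller concentric ball, with $a$ replaced by
\[
 a'=\frac12+a\Big(1-\frac1{2p}\Big).
\]
Starting from $a=0$, these exponents increase to $p$. After finitely many steps we have $a(2-1/p)\ge\beta$, which is the assertion.
\end{proof}

\subsection{Decaying solutions of the adjoint problem}

With coefficients evaluated at $(\bar v,\sigma[\bar v])$, define $Zw=\partial_w(KL_k)\,\partial_k\bar v$, where $\partial_w$ is the derivative with respect to $v$ in the direction $w$. By Taylor's formula,
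\begin{equation}\label{eq:taylor}
 M_{jk}(v)\partial_kv-M_{jk}(\bar v)\partial_k\bar v=W_jw+L_j^\tr(KL_k\partial_kw+Zw)+O\big(|w|^2+|w||\nabla w|\big).
\end{equation}
Up to its sign, the transpose of the linearised operator is thus
\[
 \cL\phi=A_0\partial_t\phi+(A_j-W_j)^\tr\partial_j\phi+\partial_k(L_k^\tr K^\tr\zeta)-Z^\tr\zeta,\qquad\zeta=L_j\partial_j\phi .
\]

\begin{lemma}\label{l:wkb}
For every sufficiently small ball $B$ centred at $x_0$, there are $\gamma>0$, a non-zero $\phi_*\in C_c^\infty(B;\mathbb C^n)$ and functions $\phi^\lambda\in C_c^\infty([0,T)\times B;\mathbb C^n)$ such that
\begin{gather*}
 \phi^\lambda(0,x)=e^{i\lambda x\cdot\xi}\phi_*(x)+O(\lambda^{-1}),\\
 |\phi^\lambda|+\lambda^{-1}|\nabla_{t,x}\phi^\lambda|\lesssim e^{-\gamma\lambda t},\qquad|\cL\phi^\lambda|\lesssim\lambda^{-\kappa}.
\end{gather*}
\end{lemma}

\begin{proof}
In this proof, all symbols are evaluated at $(v_0(x),\sigma[v_0](x),\xi)$. On a small ball $B$, the rank of $L$ is constant and we can choose $E=E(x)$ smooth.

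\emph{Step 1: The reduced equation.} The real matrix $\cA(x_0)$ has an eigenvalue in the open lower half-plane. Hence, for small $\gamma>0$ and small $B$, the spectrum of $\cA^\tr(x)$ is enclosed by two fixed contours. One lies in $\{\im\omega<-2\gamma\}$ and the other in $\{\im\omega>-\gamma\}$. Let $\pi_-\neq0$ and $\pi_+$ be the corresponding Riesz projectors. By Cauchy's formula,
\[
 e^{-i\theta\cA^\tr}\pi_-=O(e^{-2\gamma\theta})\quad(\theta\ge0),\qquad e^{-i\theta\cA^\tr}\pi_+=O(e^{\gamma|\theta|})\quad(\theta\le0),
\]
and the same bounds hold for all derivatives.

Fix a ball $B'\Subset B$. Let $\mathcal X$ be the class of smooth functions of $(\theta,x)\in[0,\infty)\times B$ that vanish for $x\notin B'$ and whose derivatives of all orders, including zero, are $O(e^{-\gamma'\theta})$ for every $\gamma'<2\gamma$. For $g\in\mathcal X$, the equation
\begin{equation}\label{eq:ode}
 \partial_\theta\alpha+i\cA^\tr\alpha=g
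\end{equation}
has a solution in $\mathcal X$, namely
\[
 \alpha(\theta)=\int_0^\theta e^{-i(\theta-\theta')\cA^\tr}\pi_-g(\theta')\,\dd\theta'-\int_\theta^\infty e^{-i(\theta-\theta')\cA^\tr}\pi_+g(\theta')\,\dd\theta' .
\]

\emph{Step 2: Expansion.} Expand the coefficients of $\cL$ in powers of $t=\theta/\lambda$. For $\psi\in\mathcal X$,
\[
 e^{-i\lambda x\cdot\xi}\cL\big(e^{i\lambda x\cdot\xi}\psi(\lambda t,x)\big)=\sum_{l=0}^{\kappa+1}\lambda^{2-l}(\cL_l\psi)(\lambda t,x)+O(\lambda^{-\kappa}).
\]
The $\cL_l$ are differential operators with coefficients that are smooth in $x$ and polynomial in $\theta$, so they preserve $\mathcal X$. The viscous part of $\cL$ is a composition of two first-order operators with leading terms $i\lambda L^\tr K^\tr$ and $i\lambda L$. Consequently,
\[
 \cL_0=-L^\tr K^\tr L,\qquad\cL_1=A_0\partial_\theta+i(A-W)^\tr+L^\tr\circ\mathcal B+\mathcal B'\circ L
\]
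for some differential operators $\mathcal B,\mathcal B'$. The matrix $\cL_0$ has kernel $N$ and range $\ker E^\tr$. Since $LE=0$,
\begin{equation}\label{eq:L1}
 E^\tr\cL_1(E\alpha)=\partial_\theta\alpha+i\cA^\tr\alpha .
\end{equation}

\emph{Step 3: The profiles.} We construct $\psi_l\in\mathcal X$ with
\[
 \cL_0\psi_l+r_l=0,\qquad r_l:=\sum_{l'=1}^l\cL_{l'}\psi_{l-l'},\qquad0\le l\le\kappa+1 .
\]
Choose $\alpha_*\in C_c^\infty(B')$ with $\phi_*:=E\pi_-\alpha_*\not\equiv0$, and set $\psi_0=Ee^{-i\theta\cA^\tr}\pi_-\alpha_*$. Then $\cL_0\psi_0=0$, and $E^\tr r_1=0$ by \eqref{eq:L1}.

Suppose that $\psi_0,\dots,\psi_{l-1}$ have been found, with $E^\tr r_l=0$. Then $\psi_l=-\cL_0^+r_l+E\alpha_l$ solves the $l$-th equation for any $\alpha_l\in\mathcal X$, where $\cL_0^+$ is the Moore--Penrose inverse. By \eqref{eq:L1}, the next condition $E^\tr r_{l+1}=0$ is an equation of the form \eqref{eq:ode} for $\alpha_l$, which we solve by Step~1. At the last step we take $\alpha_{\kappa+1}=0$.

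Finally, choose $\chi\in C_c^\infty([0,T))$ equal to $1$ near $0$, and set
\[
 \phi^\lambda=\chi(t)\,e^{i\lambda x\cdot\xi}\sum_{l=0}^{\kappa+1}\lambda^{-l}\psi_l(\lambda t,x).
\]
The error caused by $\chi$ is exponentially small in $\lambda$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:key}]
Apply Lemma~\ref{l:wkb} with $B\Subset\Omega$. After multiplying $\phi^\lambda$ and $\phi_*$ by a small constant, we may use this $\phi_*$ in \eqref{eq:data}. Test the difference of the equations for $v$ and $\bar v$ with $\phi^\lambda$. Insert \eqref{eq:taylor} and the first-order Taylor expansions of $u$ and $f_j$. The linear terms combine to $\iint w\cdot\cL\phi^\lambda=O(\lambda^{-\kappa})$, and the residual of $\bar v$ also contributes $O(\lambda^{-\kappa})$. Hence
\[
 \Big|\int\phi^\lambda(0)\cdot A_0(v_0)w(0)\,\dd x\Big|\lesssim\|w(0)\|_0^2+\lambda^{-\kappa}+\lambda\int_0^Te^{-\gamma\lambda t}\|w\|_{L^2(B)}\|w\|_{H^1(B)}\,\dd t .
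\]
By Lemma~\ref{l:flat}, the right-hand side is $O(\lambda^{-\beta})$ for every $\beta<2p-1$. By \eqref{eq:data} and the Riemann--Lebesgue lemma, the left-hand side equals
\[
 \lambda^{-q}\Big(\frac12\int\phi_*\cdot A_0(v_0)\overline{\phi_*}\,\dd x+o(1)\Big).
\]
The integral is positive, so $q\ge2p-1$.
\end{proof}

\subsection{Smooth data in one space dimension}

We prove Theorem~\ref{thm:non}~(ii) by verifying the hypothesis of Proposition~\ref{p:key} with $p=q-1$. This gives $q\le3$, a contradiction. We take $\xi=1$ and drop the spatial index.

The $H^4$ bound and the equation show that $(v,\sigma)$ is Lipschitz in $(t,x)$, uniformly in $\lambda$. Moreover, $v(0)\to v_0$ in $C^1$. Hence there is a rectangle $[0,T]\times\Omega$, independent of $\phi_*$, on which for large $\lambda$ the matrix $E=E(v)$ can be chosen Lipschitz and the eigenvalues of $\cA(v,\sigma,1)$ stay away from the real axis. Below, we decrease $T$ and shrink $\Omega$ a finite number of times, independently of $\phi_*$ and $\lambda$. All inclusions hold with bounds uniform in $\lambda$.

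Suppose that $(v,\sigma)\in L^2_tH^r_x$ for an integer $3\le r\le q-1$; this is true for $r=3$. By the Leibniz rule and the Gagliardo--Nirenberg inequalities, $(h,\tau)=\partial_x^r(v,\sigma)\in L^2_{t,x}$ solves \eqref{eq:lin} in distributions, with $\varepsilon=0$ and $g_1,g_2\in L^2_{t,x}$. The matrix $LQ=LA_0^{-1}L^\tr$ is symmetric positive definite, and
\[
 h=Ey+Q(LQ)^{-1}z,\qquad\text{where}\quad y=E^\tr A_0h,\quad z=Lh .
\]
The initial values $y(0)$ and $z(0)$ belong to $H^1$.

The second equation in \eqref{eq:lin} gives $\partial_xz\in L^2_{t,x}$. Multiplying the first by $E^\tr A_0$ eliminates $\partial_x\tau$ and yields
\[
 \partial_ty+\cA\,\partial_xy\in L^2_{t,x}.
\]
This is an elliptic system in $(t,x)$ with Lipschitz coefficients. Extend $y-y(0)$ by zero to $t<0$, and the coefficients by even reflection. Interior elliptic regularity gives $\partial_xy\in L^2_{t,x}$. Hence $v\in L^2_tH^{r+1}_x$, and consequently $\partial_xg_2\in L^2_{t,x}$.

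Multiplying the first equation in \eqref{eq:lin} by $(LQ)^{-1}L$ now gives
\[
 (LQ)^{-1}\partial_tz-\partial_x(K\partial_xz)\in L^2_{t,x}.
\]
This is a strongly parabolic system with Lipschitz coefficients. The local energy estimate for difference quotients in $x$ gives $z\in L^2_tH^2_x$. Thus $\partial_x\tau\in L^2_{t,x}$, that is, $\sigma\in L^2_tH^{r+1}_x$.

By induction, $(v,\sigma)\in L^2_tH^q_x$. Then $\partial_tv\in L^2_tH^{q-1}_x$ by \eqref{eq:first}, and so $v\in L^\infty_tH^{q-1}_x$, as required.\qed

\section{Examples}\label{sec:examples}

\subsection{Pressure-driven systems}

Let $p_1,\dots,p_r$ be smooth functions on $\V$, and consider
\[
 \partial_tu+\partial_jf_j=\divv\Big(\sum_{\alpha,\beta=1}^r\DD p_\alpha(v)\otimes K_{\alpha\beta}(v)\nabla p_\beta(v)\Big),
\]
where the $d\times d$ blocks $K_{\alpha\beta}$ form a matrix with positive definite symmetric part. This describes $r$ phases moving by Darcy's law, since the Gibbs--Duhem relation identifies $\DD p_\alpha$ with the vector of partial densities in the phase $\alpha$. Each $L_j$ is a Jacobian, so each $W_j$ is a linear combination of Hessians. Thus \eqref{eq:I} holds with $\Gamma=0$, and Theorem~\ref{thm:inv} applies even where the $\DD p_\alpha$ become linearly dependent. The systems of \cite{DHJ} correspond to the Boltzmann entropy, $f_j=0$, $K=I$ and $p=B^{1/2}u$.

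A normal form need not exist in this class. Take $n=3$, $u=v$, $K=I$ and $p=(v_1,v_2+v_1v_3)$. The viscosity has rank two, and its range is spanned by the vector fields $\partial_{v_1}$ and $\partial_{v_2}+v_1\partial_{v_3}$. A function of $v$ whose evolution equation contains no second derivatives is annihilated by both fields. It is then annihilated by their bracket $\partial_{v_3}$, and so is constant. The system is therefore well posed although it has no hyperbolic variable.

\subsection{An ill-posed cross-diffusion system}

Let $n=3$, $\mathcal U=(0,\infty)^3$ and $u_\infty=\mathbf 1=(1,1,1)$. Consider
\[
 \partial_tu_i=\divv\Big(u_ik_i(u)\sum_{l=1}^3k_l(u)\nabla u_l\Big),\qquad k(u)=\mathbf 1+\delta\,\mathbf 1\times u .
\]
This has the form \eqref{eq:v} with $v_i=\log u_i$, $f_j=0$, $K=I$ and $L(v,\xi)a=(\ell\cdot a)\xi$, where $\ell_i=u_ik_i(u)$. The rank is constant, since $\ell\cdot\mathbf 1=\sum_iu_i>0$.

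At $v=0$, we have $N=\mathbf 1^\perp$ and $Wb=(\sigma\cdot\xi)(b+\delta\,\mathbf 1\times b)$. The eigenvalues of $\cA$ are therefore $-(\sigma\cdot\xi)(1\pm i\sqrt3\,\delta)$. For $\delta=0$, the system is well posed. For every $\delta\neq0$, each datum with $u(x_0)=\mathbf 1$ and $\nabla\sum_iu_i(x_0)\ne0$ belongs to $\cO_{\rm ell}$, and Theorem~\ref{thm:non} applies.

\subsection{An ill-posed Chapman--Enskog approximation}\label{ssec:CE}

\begin{proof}[Proof of Corollary~\ref{cor:counter}]
Let $d=1$, let $u=v=(y,z)$ range over a small ball about $0$ in $\R^2\times\R^2$, and write $a\wedge b=a_1b_2-a_2b_1$. For any $\nu>0$, consider
\begin{equation}\label{eq:ce}
 \partial_tv+A\,\partial_xv=\nu\,\partial_x\big(L^\tr L\,\partial_xv\big),
\end{equation}
where
\[
 A(\dot y,\dot z)=(\dot z,\dot y),\qquad L(v)(\dot y,\dot z)=\big(\dot z_1+y\wedge\dot y-z\wedge\dot z,\ \dot z_2\big).
\]
Here $K=\nu I$, and $L$ has rank $m=2$. At $v=0$, the kernel $N=\{\dot z=0\}$ contains no eigenvector of $A$, so the system is genuinely coupled.

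For $a=(a',0)$ and $b=(b',0)$ in $N$, we have $a\cdot Ab=0$ and $a\cdot Wb=\sigma_1\,b'\wedge a'$. Hence $\cA(0,\sigma,1)$ has the eigenvalues $\pm i\sigma_1$. Every datum with $\vin(0)=0$ and $\partial_xz_1^{\rm in}(0)\ne0$ thus lies in $\cO_{\rm ell}$. So the open set $\cO_{\rm ell}\cap H^\infty_\V$ meets every neighbourhood of $0$. The non-existence statement follows from Theorem~\ref{thm:non}~(ii) and Baire's theorem.

For the last assertion, introduce $w\in\R^2$, the map $g(v)=(z\wedge y,0)$ and the potentials
\[
 \Phi(v,w)=\tfrac12|v|^2+\tfrac12|w|^2+w\cdot g(v),\qquad\Psi(v,w)=y\cdot z+w\cdot z .
\]
Near the origin, $\Phi$ is strictly convex. The relaxation system
\[
 \partial_t\DD\Phi+\partial_x\DD\Psi=-\nu^{-1}(0,w)
\]
is therefore symmetric hyperbolic. The Legendre transform of $\Phi$ is a convex entropy, dissipated at the rate $|w|^2/\nu$.

The conserved quantity is $u=v+\DD g^\tr w$. Since $L=\DD z-\DD g\,A$, its flux is $Av+\DD z^\tr w=Au+L^\tr w$. The remaining equation is $\partial_t(g+w)+\partial_xz=-w/\nu$. The Chapman--Enskog procedure \cite{CLL} replaces $\partial_tv$ in this equation by its leading-order value $-A\,\partial_xu$, which gives $w=-\nu L(u)\partial_xu$ to first order in $\nu$. Inserting this into the flux yields \eqref{eq:ce}.
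\end{proof}

\end{document}
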